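\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{ack}{Acknowledgments}

\title{Wandering conditions and hyperfinite equivalence of generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of De Bondt's theorem that equivalence of generics is hyperfinite for spongy forcings, and that Sacks, Miller, Laver and Namba forcing and the forcings adding no reals are spongy. The proof uses neither minimality of these extensions nor the structure theory of hyperfinite relations. The same construction also gives hyperfiniteness for every forcing with the Laver property.
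\end{abstract}

Fix a countable transitive model $M$ of (enough of) $\ZFC$. For a forcing $\bbP\in M$, Smythe \cite{Smythe} studied the countable Borel equivalence relation
\[ G\equiv^\bbP_M H \iff M[G]=M[H] \]
on the space $\Gen^\bbP_M$ of $M$-generic filters. Passing to the Boolean completion $\bbB$ of $\bbP$ in $M$ gives a Borel isomorphic relation. By the Vop\v{e}nka--H\'ajek theorem, $G\equiv^\bbB_M H$ holds exactly when $H=\gamma G:=\gamma[G]$ for some $\gamma\in\Aut^M(\bbB)$. See \cite[Lemma~2.7, Theorem~2.16]{Smythe} for both facts.

Smythe asked for which classical forcings this relation is \emph{hyperfinite}, that is, an increasing union of Borel equivalence relations with finite classes. It is not hyperfinite for random forcing \cite{Smythe}. It is hyperfinite for Prikry forcing \cite{CS}, Cohen forcing \cite{SmytheCohen}, Mathias forcing \cite{Weltsch}, and the \emph{spongy} forcings of De Bondt \cite{DeBondt}, whose theorem we reprove.

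The proof in \cite{DeBondt} goes through intermediate extensions. It relies on minimality theorems for Sacks, Miller, Laver and Namba forcing, on the failure of the ccc for squares of Souslin algebras, and on the theorem of \cite{DJK} that countable hypersmooth relations are hyperfinite. We use none of these. Instead we look for conditions that belong to at most one generic in each orbit of a countable group. From such conditions the finite equivalence relations can be written down directly. For a forcing adding no reals, one is obtained by deciding a single real. For the four tree forcings, one is obtained by a common fusion argument.

Throughout, $\bbB$ is a complete Boolean algebra of $M$, a \emph{generic} is a member of $\Gen^\bbB_M$, and $N_b$ is the set of generics containing $b$. The letter $\Gamma$ denotes a subgroup of $\Aut^M(\bbB)$ that belongs to $M$. Cardinals, countability of $\Gamma$ and properties of forcings are understood in the sense of $M$.

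\begin{definition}[\cite{DeBondt}]\,
\begin{enumerate}
\item Let $\Fix(\Gamma)$ be the complete subalgebra of elements fixed by $\Gamma$. The group $\Gamma$ is \emph{absorbing} if $G\in M[G\cap\Fix(\Gamma)]$ for every generic $G$. The algebra $\bbB$ is \emph{spongy} if all finitely generated $\Gamma$ are absorbing.
\item $\bbB$ has the \emph{ccc-absorption property} if $G\in M[G\cap\bbC]$ whenever $G$ is generic, $\bbC\in M$ is a complete subalgebra, and the quotient
\[ \bbB/(G\cap\bbC)=\{u\in\bbB : u\wedge c\neq0\text{ for all }c\in G\cap\bbC\} \]
is ccc in $M[G\cap\bbC]$.
\end{enumerate}
\end{definition}

\begin{theorem}[De Bondt]
If $\bbB$ is spongy, then $\equiv^\bbB_M$ is hyperfinite. Each of the following implies that $\bbB$ is spongy:
\begin{itemize}
\item $\bbB$ adds no reals;
\item $\bbB$ preserves $\omega_1$ and has the ccc-absorption property;
\item $\bbB$ is the completion of Sacks, Miller or Laver forcing, or of Miller-style Namba forcing $\bbN_\kappa$ for a regular $\kappa\geq\omega_2$.
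\end{itemize}
\end{theorem}

The first assertion is Lemma~\ref{lem:hf}, and the three cases are Propositions~\ref{prop:reals}--\ref{prop:trees}.

\begin{definition}
An element $b\in\bbB$ is \emph{$\Gamma$-wandering} if $N_b$ contains at most one point of each $\Gamma$-orbit.
\end{definition}

\begin{lemma}\label{lem:wander}
$\Gamma$ is absorbing if and only if every generic contains a $\Gamma$-wandering element.
\end{lemma}

\begin{proof}
Let $\bbC=\Fix(\Gamma)$. If $G\in M[G\cap\bbC]$, then some $b\in G$ forces that $\dot G$ is the value of a fixed $\bbC$-name under $\dot G\cap\bbC$. Generics in the same orbit have the same trace on $\bbC$, so $b$ is $\Gamma$-wandering.

For the converse put $\pi(u)=\bigvee_{\gamma\in\Gamma}\gamma(u)\in\bbC$. By genericity,
\begin{equation}\label{eq:pi}
\pi(u)\in G\iff u\in\gamma G\text{ for some }\gamma\in\Gamma.
\end{equation}
So if $b\in G$ is $\Gamma$-wandering, then $G=\{u:\pi(u\wedge b)\in G\cap\bbC\}\in M[G\cap\bbC]$.
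\end{proof}

\begin{lemma}\label{lem:hf}
If $\bbB$ is spongy, then $\equiv^\bbB_M$ is hyperfinite.
\end{lemma}

\begin{proof}
In $V$, list $\Aut^M(\bbB)$ as $\gamma_0,\gamma_1,\dots$ and let $\Gamma_m=\langle\gamma_0,\dots,\gamma_m\rangle\in M$. List the $\Gamma_m$-wandering elements as $b_{m,0},b_{m,1},\dots$, allowing repetitions. Let $F_n$ be the connectedness relation of the graph with edges
\begin{equation}\label{eq:graph}
\{G,\gamma_mG\}\qquad\text{for } m,i\leq n\text{ and } G\in N_{b_{m,i}}.
\end{equation}
The $F_n$ increase with $n$. They are Borel, since a path is described by its starting point and a finite list of indices and directions. By Lemma~\ref{lem:wander}, every pair $\{G,\gamma_mG\}$ is an edge for large $n$, so $\bigcup_nF_n$ is $\equiv^\bbB_M$.

To see that $F_n$ has finite classes, insert its edges in rounds $m=0,\dots,n$. Up to and including round $m$, every edge stays inside a $\Gamma_m$-orbit. Round $m$ adds at most $n+1$ edges to each such orbit, one for each $b_{m,i}$. Hence each round leaves all components finite.
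\end{proof}

It remains to prove sponginess in the three cases. In each of them we show that every countable $\Gamma$ is absorbing. For a single automorphism, wandering is governed by a classical lemma of Frol\'{\i}k \cite{Frolik}, whose proof we include.

\begin{lemma}\label{lem:frolik}
For each $\gamma\in\Aut^M(\bbB)$ there are $a_0,a_1,a_2,a_3\in\bbB$ with join $1$ such that, whenever $G$ and $\gamma G$ contain the same $a_k$, they are equal.
\end{lemma}

\begin{proof}
In $M$, choose $a$ maximal with $a\wedge\gamma(a)=0$. Zorn's lemma applies because meets distribute over arbitrary joins. Let $a_0,a_1,a_2$ be $\gamma^{-1}(a),a,\gamma(a)$. Each is disjoint from its image under $\gamma$, so none lies in both $G$ and $\gamma G$.

Let $a_3=\neg(a_0\vee a_1\vee a_2)$, and suppose that $a_3\in G\neq\gamma G$. Take $u\in G\setminus\gamma G$ and put $v=a_3\wedge u\wedge\neg\gamma^{-1}(u)$. Then $v\in G$, so $v\neq0$, and $v$ is disjoint from $\gamma(v)$, $\gamma^{-1}(a)$, $a$ and $\gamma(a)$. Thus $a\vee v$ contradicts the maximality of $a$.
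\end{proof}

\begin{proposition}\label{prop:reals}
If $\bbB$ adds no reals, then it is spongy.
\end{proposition}

\begin{proof}
Let $\Gamma$ be countable. In $M$, choose $a^\gamma_0,\dots,a^\gamma_3$ as in Lemma~\ref{lem:frolik} for every $\gamma\in\Gamma$. Given a generic $G$, let $f(\gamma)$ be the least $k$ with $a^\gamma_k\in G$. The function $f\colon\Gamma\to4$ is coded by a real of $M[G]$, so it lies in $M$. Therefore $\bigwedge_{\gamma\in\Gamma}a^\gamma_{f(\gamma)}$ belongs to $G$, and it is $\Gamma$-wandering by Lemma~\ref{lem:frolik}. Now apply Lemma~\ref{lem:wander}.
\end{proof}

The second case is almost immediate from \eqref{eq:pi}, and here we follow \cite{DeBondt}. It is not used for any of the specific forcings.

\begin{proposition}\label{prop:ccc}
If $\bbB$ preserves $\omega_1$ and has the ccc-absorption property, then it is spongy.
\end{proposition}

\begin{proof}
Let $\Gamma$ be countable, $\bbC=\Fix(\Gamma)$ and $G$ generic. If $u\in\bbB/(G\cap\bbC)$, then $\neg\pi(u)\notin G$, so by \eqref{eq:pi} $u$ lies in one of the filters $\gamma G$, $\gamma\in\Gamma$. These filters are contained in the quotient, so an antichain $A\in M[G\cap\bbC]$ of the quotient meets each of them at most once. Thus $A$ is countable in $M[G]$, and also in $M[G\cap\bbC]$ because $\omega_1$ is preserved. By ccc-absorption, $G\in M[G\cap\bbC]$.
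\end{proof}

We turn to the tree forcings, working in $M$. Conditions of $\bbN_\kappa$ are the subtrees of $\kappa^{<\omega}$ in which every node extends to a splitting node and every splitting node has $\kappa$ immediate successors. For Sacks, Miller and Laver forcing put $\kappa=\omega$. Write $p_t$ for the tree of nodes of $p$ comparable with $t$, and write $q\leq_0p$ if $q\subseteq p$ is a condition with the same stem. A generic filter consists of the trees containing its generic branch.

By \emph{fusion} we mean the usual construction. Given $p$ with stem $s$, replace each $p_{s\cat i}$ by some $q_i\leq_0p_{s\cat i}$, then do the same inside each $q_i$, and so on. The intersection of the $\omega$ stages is a condition $q\leq_0p$, whose splitting nodes are the stems of the trees so treated. We need two textbook facts, true for all four forcings.

\begin{enumerate}
\item[(a)] \emph{Every $p$ has $\kappa^+$ pairwise incompatible extensions $q\leq_0p$.}

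For Sacks forcing, take $z\in2^\omega$ and keep only direction $z(n)$ at splitting level $2n+1$, for each $n$. For the others, take $A$ from an almost disjoint family of $\kappa^+$ unbounded subsets of $\kappa$, and at each splitting node keep the $\alpha$-th successor only for $\alpha\in A$.

\item[(b)] \emph{If $\dot f$ names a function from $\omega$ to the ground model's $\kappa^+$, then for every $p$ there are $q\leq_0p$ and $\beta<\kappa^+$ with $q\Vdash\sup_n\dot f(n)\leq\beta$.}

For $\kappa=\omega$ this is the covering property given by Axiom~A (see \cite[\S7.3]{BJ}). For $\bbN_\kappa$, decide $\dot f(n)$ above each immediate successor of each splitting node of level $n$, one level at a time. This leaves at most $\kappa$ possible values.
\end{enumerate}

\begin{proposition}\label{prop:trees}
The completions of Sacks, Miller and Laver forcing and of $\bbN_\kappa$ are spongy.
\end{proposition}

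\begin{proof}
Let $\Gamma$ be countable. Call $u,v\in\bbB$ \emph{apart} if $u\wedge\gamma(v)=0$ for all $\gamma\in\Gamma$. Equivalently, no $\Gamma$-orbit meets both $N_u$ and $N_v$. We claim that, in $M$, for every $p$ with stem $s$ there are pairwise apart conditions $q_i\leq_0p_{s\cat i}$, one for each $s\cat i\in p$.

By (a), choose for each such $i$ an antichain of conditions $p_{i,\xi}\leq_0p_{s\cat i}$, $\xi<\kappa^+$. All the $p_{i,\xi}$ are pairwise incompatible, so a generic contains at most one of them. Let $\dot\rho$ name the ordinal
\[ \rho(G)=\sup\{\xi : p_{i,\xi}\in\gamma G\text{ for some }i\text{ and some }\gamma\in\Gamma\}. \]
It depends only on the orbit of $G$, and $p_{i,\xi}\Vdash\dot\rho\geq\xi$. Each $\gamma$ contributes at most one $\xi$, so (b) applies to this supremum. By recursion on $i$, pick $\xi_i<\kappa^+$ above all $\beta_j$ with $j<i$, and then pick $q_i\leq_0p_{i,\xi_i}$ and $\beta_i<\kappa^+$ with $q_i\Vdash\dot\rho\leq\beta_i$. The $q_i$ force the invariant $\dot\rho$ into the pairwise disjoint intervals $[\xi_i,\beta_i]$, so they are apart. This proves the claim.

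Fusion, using the claim at every step, gives a dense set in $M$ of conditions $q$ such that $q_{t\cat i}$ and $q_{t\cat j}$ are apart whenever $t\cat i$ and $t\cat j$ are distinct nodes of $q$. Two distinct generics containing such a $q$ have distinct branches. They therefore contain $q_{t\cat i}$ and $q_{t\cat j}$, respectively, for some $t$ and $i\neq j$, and so lie in different orbits. Thus $q$ is $\Gamma$-wandering, and Lemma~\ref{lem:wander} applies.
\end{proof}

This completes the proof of the theorem. We end with an extension, which appears to be new and is not needed above. Recall that $\bbB$ has the \emph{Laver property} if, for every sequence $(P_r)_{r<\omega}\in M$ of finite sets and every $f\in\prod_rP_r$ in a generic extension, there is $(S_r)_{r<\omega}\in M$ with $f(r)\in S_r$ and $|S_r|\leq2^r$ for all $r$. Silver and Mathias forcing have this property, so the next result includes the main theorem of \cite{Weltsch}.

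\begin{proposition}\label{prop:laver}
If $\bbB$ has the Laver property, then $\equiv^\bbB_M$ is hyperfinite.
\end{proposition}

\begin{proof}
List $\Aut^M(\bbB)$ as before, and let $d_m$ be the distance in the graph with edges $\{G,\gamma_jG\}$ for all $G$ and all $j\leq m$. A set of generics is \emph{$r$-connected} if any two of its points are linked inside it by steps of $d_m$-length at most $r$. Call $b$ \emph{$m$-thin} if, for every $r\geq1$, the $r$-connected subsets of $N_b$ have at most $2^r$ points.

Every generic contains an $m$-thin element. Indeed, in $M$ let $P_r$ be a finite partition of unity refining the covers given by Lemma~\ref{lem:frolik} for all words of length at most $r2^r$ in $\gamma_0^{\pm1},\dots,\gamma_m^{\pm1}$. By the Laver property, every generic contains a $b$ that is compatible with at most $2^r$ pieces of $P_r$, for every $r$. An $r$-connected set with more than $2^r$ points contains $2^r+1$ points at mutual distances at most $r2^r$. These generics contain different pieces of $P_r$, so they cannot all lie in $N_b$.

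Now define $F_n$ by \eqref{eq:graph}, with the $b_{m,i}$ listing the $m$-thin elements. As in Lemma~\ref{lem:hf}, only finiteness needs proof. Insert the edges for one pair $(m,i)$ at a time, in lexicographic order. Suppose that before step $(m,i)$ all components have at most $k$ points, and hence $d_m$-diameter at most $k-1$. After this step, the points of $N_{b_{m,i}}$ in any one component form a $(k+1)$-connected set. So that component has at most $2^{k+1}$ new edges, and at most $k(2^{k+1}+1)$ points. By induction the classes of $F_n$ have bounded size.
\end{proof}

\begin{ack}
The theorem, the identity \eqref{eq:pi} and the proof of Proposition~\ref{prop:ccc} are due to De Bondt \cite{DeBondt}. Exhausting $\Aut^M(\bbB)$ by finitely generated groups goes back to \cite{Smythe}. Lemma~\ref{lem:hf} is a direct argument for the case of \cite[Theorem~5.1]{DJK} that is needed here. The criterion in Lemma~\ref{lem:wander} amounts to the absence of condensed points, which \cite{CS} uses to characterize smoothness.

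The maximality proof of Lemma~\ref{lem:frolik} is well known; compare \cite{Arh}. The closest precedent for Proposition~\ref{prop:reals} is \cite[Lemmas~4.1 and~4.2]{Weltsch}, where three-colourings give wandering sets for permutations of $\omega$ acting on ultrafilters. The recursion in Proposition~\ref{prop:trees} is modelled on the disjoint refinement lemma of Balcar and Vojt\'a\v{s} \cite{BV}. Results that trivialize Borel equivalence relations on trees are developed in \cite{KSZ}. Thin elements give sets of asymptotic dimension zero, and Proposition~\ref{prop:laver} is in the spirit of the union theorem of \cite{CJMST}.
\end{ack}

\end{document}
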